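\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Well-covered graphs and codismantlability]{Well-covered graphs, codismantlability and vertex-decomposability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph is \emph{codismantlable} if it can be made edgeless by repeatedly deleting a vertex whose closed neighborhood contains that of another vertex. B\i y\i ko\u glu and Civan proved that every well-covered $(C_4,C_5,C_7)$-free graph is codismantlable and vertex-decomposable, and hence Cohen-Macaulay. We give a short proof of this theorem, which starts from the definitions and rests on the choice of a single minimal dominating set. The argument also yields a stronger statement: a $(C_4,C_5,C_7)$-free graph is well-covered if and only if each of its vertices lies in exactly one simplex.
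\end{abstract}

\maketitle

\section{Introduction}

This note concerns a class of graphs in which Cohen-Macaulayness is decided by the sizes of the maximal independent sets. A graph is \emph{Cohen-Macaulay} over a field if the Stanley-Reisner ring of its complex of independent sets is. Every such graph is well-covered, and the cycles $C_4$ and $C_7$ show that the converse fails. B\i y\i ko\u glu and Civan~\cite[Theorem 14]{BC} proved that a well-covered graph with no induced cycle of length $4$, $5$ or $7$ is codismantlable and vertex-decomposable. Thus codismantlability, vertex-decomposability and Cohen-Macaulayness are equivalent for these graphs, since all three always hold.

The only earlier proof that we know is the original one. It first shows, by an exchange argument, that the shedding vertices of a $(C_4,C_5)$-free graph are codominated, and restates this in terms of the extendable vertices of Finbow, Hartnell and Nowakowski~\cite{FHN1}. It then takes an induced path $pxq$ and distinguishes three cases. In the hardest case, the first step is applied separately at $p$ and at $q$, and the two resulting independent sets have to be merged into one. A minimal counterexample argument and an induction finish the proof.

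We keep from~\cite{BC} the plan of trading $x$ for $p$ and $q$ in an independent set, as well as the routine final induction. The simplification is to treat the neighbors of $p$ and $q$ together, and to ask only for a \emph{minimal} set that dominates them from outside. Such a set is automatically independent, because an edge in it would close an induced $C_4$, $C_5$ or $C_7$. This removes the theorem on shedding vertices, the extendable vertices, the three cases, the merging step and the minimal counterexample. The device of a minimal dominating set is not new. Hujdurovi\'c, Milani\v c and Ries~\cite{HMR} apply it to a clique in order to characterize the strong cliques of $C_4$-free graphs, and Lemma~\ref{lem:dom} records what it gives when the dominated set is arbitrary.

Section $2$ contains the whole proof (see Theorem~\ref{thm:main}). Section $3$, which is not needed for it, draws two more consequences from the same lemmas. We recover the description of shedding vertices in~\cite{BC}, and we determine all well-covered $(C_4,C_5,C_7)$-free graphs (see Theorem~\ref{thm:simplex}). The latter extends a theorem of Prisner, Topp and Vestergaard~\cite{PTV} on chordal graphs.

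\subsection{Preliminaries}
Throughout, $G=(V,E)$ is a finite simple graph. For $U\subseteq V$, we write $N(U)$ for the set of vertices having a neighbor in $U$, we put $N[U]:=N(U)\cup U$, and $G-U$ is the subgraph induced on $V\setminus U$. Braces are dropped when $U$ is a single vertex. We say that $U$ \emph{dominates} a set $D$ if $D\subseteq N(U)$; either set may be empty.

A graph is \emph{$(H_1,\ldots,H_r)$-free} if none of the $H_i$ occurs in it as an induced subgraph, and $C_n$ is the cycle of length $n$. A graph is \emph{well-covered} if its inclusion-maximal independent sets all have the same size. The graph without vertices counts as edgeless and well-covered.

\section{Well-covered graphs and codismantlability}

In this section, we prove the theorem of B\i y\i ko\u glu and Civan. We begin with the two recursive notions in its statement, taken as in~\cite{BC}.

\begin{definition}
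A vertex $v$ is \emph{codominated} if $N[y]\subseteq N[v]$ for some vertex $y\neq v$. Edgeless graphs are \emph{codismantlable}, and so is any graph $G$ having a codominated vertex $v$ for which $G-v$ is codismantlable.
\end{definition}

\begin{definition}
A vertex $v$ is a \emph{shedding vertex} if each independent set of $G-N[v]$ stays independent after adding a suitable neighbor of $v$. Edgeless graphs are \emph{vertex-decomposable}, and so is any graph $G$ having a shedding vertex $v$ for which $G-v$ and $G-N[v]$ are vertex-decomposable.
\end{definition}

The only outside fact that we use is the standard passage to algebra: a well-covered vertex-decomposable graph has a pure shellable independence complex~\cite{PB}, and is therefore Cohen-Macaulay over every field~\cite[Chapter III]{RS}.

\begin{lemma}\label{lem:dom}
Let $D$ and $W$ be disjoint sets of vertices in a $C_4$-free graph, and suppose that $W$ dominates $D$. Then some independent subset of $W$ dominates $D$, or there is an induced path $duu'd'$ with $d,d'\in D$ and $u,u'\in W$.
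\end{lemma}
\begin{proof}
Take a minimal $U\subseteq W$ that dominates $D$, and suppose that it contains adjacent vertices $u$ and $u'$. By minimality, some $d\in D$ has $u$ as its only neighbor in $U$, and some $d'\in D$ has $u'$ as its only neighbor in $U$. The only possible chord of the path $duu'd'$ is then $dd'$, and this chord would give an induced $C_4$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $pxq$ be an induced path in a well-covered $(C_4,C_5,C_7)$-free graph $G$. Then there is a vertex $d\notin N[x]$ such that $N[d]\subseteq N[p]$ or $N[d]\subseteq N[q]$.
\end{lemma}
\begin{proof}
Suppose that there is none, and put
\[
D:=N(\{p,q\})\setminus N[x],\qquad W:=V\setminus N[\{p,x,q\}].
\]
Each $d\in D$ is adjacent to exactly one of $p$ and $q$, since otherwise $dpxq$ is an induced $C_4$.

The set $W$ dominates $D$. Indeed, let $d\in D$ be adjacent to $p$, say. By our supposition, $d$ has a neighbor $u\notin N[p]$, and $u\neq x,q$ because $d$ is adjacent to neither. Now $ux\notin E$, or else $udpx$ is an induced $C_4$. Hence $uq\notin E$, or else $udpxq$ is an induced $C_5$. So $u\in W$.

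An induced path $duu'd'$ as in Lemma~\ref{lem:dom} cannot exist. If $d$ and $d'$ have the same neighbor in $\{p,q\}$, that neighbor closes it to an induced $C_5$; if not, $pxq$ closes it to an induced $C_7$. Therefore some independent set $U\subseteq W$ dominates $D$.

Extend $U\cup\{x\}$ to a maximal independent set $I$ of $G$. Then $I$ avoids $N(x)\cup D$, a set that contains $p$, $q$ and all their neighbors other than $x$. So $(I\setminus\{x\})\cup\{p,q\}$ is an independent set larger than $I$, which is impossible in a well-covered graph.
\end{proof}

\begin{theorem}[\cite{BC}]\label{thm:main}
Every well-covered $(C_4,C_5,C_7)$-free graph $G$ is codismantlable and vertex-decomposable, and hence Cohen-Macaulay over every field.
\end{theorem}
\begin{proof}
We use induction on $|V|$, and may assume that $G$ has an edge $px$. If $N[x]\subseteq N[p]$, then $p$ is codominated. Otherwise there is an induced path $pxq$, and $p$ or $q$ is codominated by Lemma~\ref{lem:path}. So $N[y]\subseteq N[v]$ for some distinct vertices $y$ and $v$.

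The neighbor $y$ of $v$ can be added to any independent set of $G-N[v]$, so $v$ is a shedding vertex. A maximal independent set of $G-v$ meets $N[y]\setminus\{v\}\subseteq N(v)$, so it is maximal in $G$. A maximal independent set of $G-N[v]$ becomes maximal in $G$ on adding $v$. Thus the induced subgraphs $G-v$ and $G-N[v]$ are well-covered. By induction they are codismantlable and vertex-decomposable, and therefore so is $G$.
\end{proof}

\begin{remark}
None of the three cycles can be dropped from the hypothesis, since each of $C_4$, $C_5$ and $C_7$ is well-covered and has no codominated vertex. The observation that a codominated vertex is a shedding vertex, made in the proof, holds in every graph and is due to Woodroofe~\cite[Lemma 6]{RW}.
\end{remark}

\section{Shedding vertices and simplexes}

In this section, we apply each of the two lemmas once more. The theorem on which the original proof depends~\cite[Theorem 7 and Corollary 9]{BC} is a direct consequence of Lemma~\ref{lem:dom}.

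\begin{theorem}[\cite{BC}]\label{thm:shedding}
In a $(C_4,C_5)$-free graph, the shedding vertices are exactly the codominated vertices. Consequently, if such a graph is vertex-decomposable, then it is codismantlable.
\end{theorem}
\begin{proof}
We have seen that codominated vertices are shedding vertices. If $x$ is not codominated, then $W:=V\setminus N[x]$ dominates $D:=N(x)$. A path $duu'd'$ as in Lemma~\ref{lem:dom} would form an induced $C_5$ with $x$. So an independent set of $G-N[x]$ dominates $N(x)$, and $x$ is not a shedding vertex. The second statement follows from the first by induction on $|V|$.
\end{proof}

Our last aim is to describe the graphs of Theorem~\ref{thm:main} completely. A vertex $s$ is \emph{simplicial} if $N[s]$ is a clique, and this clique is then called a \emph{simplex}.

\begin{theorem}\label{thm:simplex}
A $(C_4,C_5,C_7)$-free graph $G$ is well-covered if and only if each of its vertices lies in exactly one simplex.
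\end{theorem}
\begin{proof}
A maximal independent set meets every closed neighborhood, so it meets every simplex exactly once. Hence $G$ is well-covered if its simplexes partition $V$.

Conversely, let $G$ be well-covered. Call a vertex $p$ \emph{minimal} if $N[p]$ properly contains no closed neighborhood of a vertex. The inclusion given by Lemma~\ref{lem:path} is proper, as $x\notin N[d]$. So the ends of an induced path $pxq$ are never both minimal; in other words,
\begin{equation}\label{eq:min}
\text{if $p,q$ are minimal and $N[p]\cap N[q]\neq\emptyset$, then $p\in N[q]$.}
\end{equation}
For each vertex $v$, choose a minimal vertex $v^*$ with $N[v^*]\subseteq N[v]$, and note that $v\in N[v^*]$.

Let $p$ be minimal and let $y,z\in N[p]$. Since $y\in N[p]\cap N[y^*]$, we get $p\in N[y^*]$ from~\eqref{eq:min}, and likewise $p\in N[z^*]$. Applying~\eqref{eq:min} again gives $y^*\in N[z^*]\subseteq N[z]$, so that $z\in N[y^*]\subseteq N[y]$. Thus $N[p]$ is a clique. In particular, each vertex $v$ lies in a simplex, namely $N[v^*]$.

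If $s$ is simplicial, then $N[s]\subseteq N[t]$ for every $t\in N[s]$, and so $s$ is minimal. If $s$ and $t$ are simplicial and $N[s]$ meets $N[t]$, then $t\in N[s]$ and $s\in N[t]$ by~\eqref{eq:min}, whence $N[s]=N[t]$.
\end{proof}

Theorem~\ref{thm:simplex} makes the codismantling explicit: keep one simplicial vertex in each simplex, and delete all other vertices in any order. It also shows that, up to isolated vertices, the graphs of Theorem~\ref{thm:main} are clique-whiskered graphs in the sense of Cook and Nagel~\cite{CN}.

\begin{remark}
The same characterization is known for chordal graphs~\cite{PTV}, and for $C_4$-free graphs whose clique cover number equals their independence number~\cite{DZ,HMR}. With two exceptions, it also holds for connected graphs containing no $4$- or $5$-cycle even as a non-induced subgraph~\cite{FHN2}. We have not found Theorem~\ref{thm:simplex} itself in the literature.
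\end{remark}

\section{Conclusion}

The absence of $C_7$ is used only once in the proof of Lemma~\ref{lem:path}, and only for cycles through the given path. The proof therefore shows that in a well-covered $(C_4,C_5)$-free graph, every induced path on three vertices either has a codominated end or lies on an induced $C_7$. This suggests the following problem, which is related to the question in~\cite{BC} of whether a $(C_4,C_5)$-free graph with edges but without codominated vertices can be Cohen-Macaulay.

\begin{problem}
Describe the connected well-covered $(C_4,C_5)$-free graphs that have no codominated vertex.
\end{problem}

\end{document}
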